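\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}

\title{A short proof of boundedness and stabilization in the Keller--Segel system with small data in optimal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract} We study the Neumann problem for the Keller--Segel system
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-v+u
\tag{$\star$}
\]
in a smoothly bounded domain $\Om\subset\mathbb R^n$, $n\ge2$. By a theorem of X.~Cao, solutions with small $\|u_0\|_{L^{n/2}(\Om)}$ and $\|\nabla v_0\|_{L^n(\Om)}$ are global and bounded, and tend exponentially to a constant state. We give a short proof. One quadratic inequality for a weighted sum of the $L^{n/2}$ and $L^\infty$ norms yields global existence, boundedness and the decay rate together. Beyond local solvability, it rests only on two classical estimates for the Neumann heat semigroup. The same argument covers bounded tensor-valued sensitivities in every dimension.

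\section{Introduction}

Let $\Om\subset\mathbb R^n$, $n\ge2$, be a smoothly bounded domain with outer unit normal $\nu$. This note concerns the problem
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(uS(u,v,x)\nabla v), &x\in\Om,\ t>0,\\[3pt]
v_t=\Delta v-v+u, &x\in\Om,\ t>0,\\[3pt]
(\nabla u-uS(u,v,x)\nabla v)\cdot\nu=\nabla v\cdot\nu=0, &x\in\partial\Om,\ t>0,\\[3pt]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), &x\in\Om,
\end{array}
\right.
\end{equation}
under the standing assumptions
\begin{gather}
S\in C^2([0,\infty)^2\times\Ob;\mathbb R^{n\times n}),\qquad |S|\le C_S,\label{S}\\
0\le u_0\in C^0(\Ob),\qquad 0\le v_0\in W^{1,\sigma}(\Om)\ \text{ for some }\sigma\in(n,\infty).\label{data}
\end{gather}
We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and $\bar w$ for the mean of $w$ over $\Om$, and we put $m=\bar u_0$.

Here $u$ is the density of cells which secrete a signal $v$ and drift in response to its gradient. The choice $S=I$ gives the model $(\star)$ of Keller and Segel \cite{KS}. Matrices $S$ allow the drift to have a rotational component \cite{XO}.

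For $(\star)$ in two dimensions, a total mass below $4\pi$ guarantees boundedness \cite{NSY}. In balls of higher dimension there are unbounded solutions of every positive mass \cite{W}, so smallness must be measured in a stronger norm. After work of Corrias and Perthame in the whole space \cite{CP}, Winkler \cite{W} proved boundedness and stabilization when $\|u_0\|_q$ and $\|\nabla v_0\|_p$ are small for some $q>\frac n2$ and $p>n$. Cao \cite{Cao} reached the scale-invariant exponents $q=\frac n2$, $p=n$. That proof chooses four auxiliary exponents and controls $u$ in a range of spaces $L^\theta$ with $\theta<\infty$. It then uses a boundedness criterion to reach $L^\infty$, and Winkler's nonlinear theorem to obtain uniform convergence. Jiang \cite{J} treated perturbations of any constant state below $1+\lambda_1$, where $\lambda_1$ is the first positive Neumann eigenvalue of $-\Delta$, by combining the same continuation scheme with estimates for the linearized system. Another approach to critical spaces goes through weighted maximal regularity \cite{PSW,HKS}.

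For matrix-valued $S$ the boundary condition is nonlinear. This case is treated in \cite{Cao} for $n=2$, by cutting off $S$ near $\partial\Om$ and passing to the limit with the Aubin--Lions lemma; see also \cite{CL}.

We work directly in $L^\infty$, with the quantities
\[
\|u\|_{n/2}+\min\{t,1\}\,\|u\|_\infty\qquad\text{and}\qquad \min\{t,1\}^{1/2}\,\|\nabla v\|_\infty .
\]
Scale-invariant time weights of this kind belong to Kato's method \cite{K}. The closest earlier argument we know is that of Deng and Li \cite{DL}, who used $\|u\|_1+t\|u\|_\infty$ and $t^{1/2}\|\nabla v\|_\infty$ to construct small mild solutions of $(\star)$ in $\mathbb R^2$; see \cite{LR} for larger critical spaces on $\mathbb R^n$. From \cite{W,Cao} we take the continuation argument which compares $u$ with $e^{t\Delta}u_0$.

Our observation is that these norms, with an exponential weight, give the whole of Cao's theorem in one step. A single linear inequality, which follows from the subadditivity of $\min\{t,1\}$, handles both equations at all times without splitting any time integral. No auxiliary exponents, $L^\theta$ boundedness criterion or subcritical theorem are needed. Since the flux term is defined by duality, no approximation of $S$ is needed either. The result is the following.
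\begin{itemize}
\item If $n\ge2$ and $\|u_0\|_{n/2}$, $\|\nabla v_0\|_n$ are small enough, then \eqref{sys} has a global bounded classical solution, which converges to $(m,m)$ uniformly and exponentially.
\end{itemize}
Theorems \ref{t1}, \ref{t2} and \ref{t3} below make this precise and correspond to the three theorems of \cite{Cao}.

\section{Preliminaries}

Fix $\lambda\in(0,\lambda_1)$ and put
\[
\tau(t)=\min\{t,1\}.
\]
In this section and the next, $C$ denotes constants depending only on $\Om$, $\lambda$ and the Lebesgue exponents in the estimate at hand. The Neumann heat semigroup $e^{t\Delta}$ has a smooth, positive, symmetric kernel $G(x,y,t)$. It fixes constants, and it is strongly continuous and contractive on $C^0(\Ob)$. We quote two linear estimates from \cite[Lemma 1.3 (i), (ii)]{W}, rewritten by means of $1+t^{-a}\le2\tau(t)^{-a}$ and $\|w-\bar w\|_q\le2\|w\|_q$.

\begin{lem}\label{heat}
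Let $1\le q\le p\le\infty$ and $d=\frac n2(\frac1q-\frac1p)$. For $w\in L^q(\Om)$ and $t>0$,
\begin{align}
\|e^{t\Delta}w-\bar w\|_p&\le C\tau(t)^{-d}e^{-\lambda_1t}\|w\|_q,\label{h0}\\
\|\nabla e^{t\Delta}w\|_p&\le C\tau(t)^{-\frac12-d}e^{-\lambda_1t}\|w\|_q.\label{h1}
\end{align}
\end{lem}

For an integrable vector field $F$, let $K_tF(x)=\intO\nabla_yG(x,y,t)\cdot F(y)\,dy$. Thus
\begin{equation}\label{dual}
\intO\varphi\,K_tF=\intO F\cdot\nabla e^{t\Delta}\varphi\qquad\text{for }\varphi\in L^1(\Om).
\end{equation}
This is the usual extension of $-e^{t\Delta}\nabla\cdot{}$ by duality, as in \cite{W}. It requires no boundary condition on $F$. The semigroup law and an integration by parts give, respectively,
\begin{equation}\label{id}
K_{t+s}=e^{t\Delta}K_s,\qquad \partial_te^{t\Delta}w=-K_t\nabla w\quad\text{for }w\in W^{1,1}(\Om).
\end{equation}

\begin{lem}\label{cons}
Estimate \eqref{h1} also holds with $K_t$ in place of $\nabla e^{t\Delta}$. Moreover, for $1\le q<\infty$, $w\in W^{1,q}(\Om)$ and $t>0$,
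\begin{equation}\label{h2}
\|\nabla e^{t\Delta}w\|_\infty\le C\tau(t)^{-\frac n{2q}}e^{-\lambda_1t}\|\nabla w\|_q.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from \eqref{dual} and \eqref{h1} for the conjugate exponents $p'\le q'$, which give the same $d$. By \eqref{id},
\[
\|\partial_s\nabla e^{s\Delta}w\|_\infty=\|\nabla e^{\frac s2\Delta}K_{s/2}\nabla w\|_\infty
\le C\tau(s)^{-1-\frac n{2q}}e^{-\lambda_1s}\|\nabla w\|_q .
\]
Since $\nabla e^{s\Delta}w\to0$ as $s\to\infty$, integration over $(t,\infty)$ gives \eqref{h2}.
\end{proof}

For $S=I$ the next lemma is the standard local theory, see \cite{HW,W}. A proof for general $S$, independent of Section \ref{s3}, is given in Section \ref{s4}.

\begin{lem}\label{loc}
There are $\Tm\in(0,\infty]$ and a nonnegative classical solution
$u,v\in C^0(\Ob\times[0,\Tm))\cap C^{2,1}(\Ob\times(0,\Tm))$ of \eqref{sys} such that
\begin{align}
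u(t)&=e^{t\Delta}u_0+\int_0^tK_{t-s}(uS\nabla v)(s)\,ds,\label{du}\\
v(t)&=e^{-t}e^{t\Delta}v_0+\int_0^te^{-(t-s)}e^{(t-s)\Delta}u(s)\,ds.\label{dv}
\end{align}
If $u$ is bounded on $\Ob\times[0,\Tm)$, then $\Tm=\infty$.
\end{lem}

For a bounded function or vector field $f$ we now define
\[
N_t(f)=e^{\lambda t}\big(\|f\|_{n/2}+\tau(t)\|f\|_\infty\big),
\qquad\text{and we put}\qquad k(t)=\tau(t)^{-\frac12}e^{-(\lambda_1-\lambda)t}.
\]

\begin{lem}\label{key}
Let $A_r$ denote either $\nabla e^{r\Delta}$ or $K_r$. Then
\begin{equation}\label{N}
N_t(A_{t-s}f)\le Ck(t-s)N_s(f)\qquad\text{for }0\le s<t.
\end{equation}
Furthermore, for all $t>0$,
\begin{equation}\label{int}
\int_0^tk(s)\,ds\le C\tau(t)^{\frac12},\qquad \int_0^tk(t-s)\tau(s)^{-\frac12}\,ds\le C.
\end{equation}
\end{lem}

\begin{proof}
Put $r=t-s$, so that $\tau(t)\le\tau(r)+\tau(s)$. Apply \eqref{h1} for $A_r$ with $(q,p)=(\frac n2,\frac n2)$, $(\frac n2,\infty)$ and $(\infty,\infty)$, that is, with $d=0$, $1$ and $0$:
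\begin{align*}
e^{-\lambda t}N_t(A_rf)&\le\|A_rf\|_{n/2}+\tau(r)\|A_rf\|_\infty+\tau(s)\|A_rf\|_\infty\\
&\le C\tau(r)^{-\frac12}e^{-\lambda_1r}\big(\|f\|_{n/2}+\|f\|_{n/2}+\tau(s)\|f\|_\infty\big).
\end{align*}
This is \eqref{N}. The function $k$ is integrable on $(0,\infty)$ and satisfies $k(t)\le Ct^{-1/2}$. Together with $\tau(s)^{-1/2}\le1+s^{-1/2}$ and $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$, this gives \eqref{int}.
\end{proof}

\section{Small data in optimal spaces}\label{s3}

In this section $S=I$, and $(u,v)$ is the solution from Lemma \ref{loc}.

\begin{thm}\label{t1}
Let $n\ge2$ and $0<\lambda<\lambda_1$. There is $\eps_0=\eps_0(\Om,\lambda)>0$ such that whenever
\begin{equation}\label{small}
\|u_0\|_{n/2}\le\eps\quad\text{and}\quad\|\nabla v_0\|_n\le\eps
\end{equation}
with $0<\eps\le\eps_0$, the solution is global and bounded. For all $t>0$ and all $\theta\in[\frac n2,\infty]$ it satisfies
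\begin{gather}
\|u(t)-e^{t\Delta}u_0\|_\theta\le\eps\big(1+t^{-1+\frac n{2\theta}}\big)e^{-\lambda t},\label{theta}\\
\tau(t)\|u(t)-m\|_\infty+\tau(t)^{\frac12}\|\nabla v(t)\|_\infty\le C\eps e^{-\lambda t}.\label{sup}
\end{gather}
\end{thm}

\begin{proof}
The function
\[
M(T)=\eps+\max_{0\le t\le T}N_t\big(u(t)-e^{t\Delta}u_0\big),\qquad 0\le T<\Tm,
\]
is continuous, and $M(0)=\eps$. Fix $T$, write $M=M(T)$, and let $0<t\le T$. We have $N_t(e^{t\Delta}u_0-m)\le C\eps$ by \eqref{h0}, and $0\le m\le|\Om|^{-2/n}\eps$. Hence
\begin{equation}\label{e1}
N_t(u(t)-m)\le CM,\qquad N_t(u(t))\le CMe^{\lambda t}.
\end{equation}
Take the gradient in \eqref{dv}. Since $\nabla e^{r\Delta}m=0$, we may replace $u$ by $u-m$ there. By \eqref{h2} with $q=n$, Lemma \ref{key} and \eqref{e1},
\begin{equation}\label{e2}
e^{\lambda t}\tau(t)\|\nabla v(t)\|_\infty
\le C\eps\tau(t)^{\frac12}+C\int_0^tk(t-s)N_s(u(s)-m)\,ds
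\le CM\tau(t)^{\frac12}.
\end{equation}
The flux therefore satisfies
\begin{equation}\label{e3}
N_t\big((u\nabla v)(t)\big)\le N_t(u(t))\,\|\nabla v(t)\|_\infty\le CM^2\tau(t)^{-\frac12}.
\end{equation}
Inserting this in \eqref{du} and using Lemma \ref{key} again, we obtain
\[
N_t\big(u(t)-e^{t\Delta}u_0\big)\le CM^2\int_0^tk(t-s)\tau(s)^{-\frac12}\,ds\le C_1M^2
\]
with $C_1=C_1(\Om,\lambda)$. In other words,
\begin{equation}\label{quad}
M(T)\le\eps+C_1M(T)^2\qquad\text{for all }T<\Tm.
\end{equation}
Let $\eps_0=1/(8C_1)$. Then \eqref{quad} excludes the value $M(T)=2\eps$, so by continuity $M<2\eps$ on $[0,\Tm)$.

Now \eqref{e1} and \eqref{e2} give \eqref{sup} for $t<\Tm$. As $u$ is continuous up to $t=0$, it is bounded. Thus $\Tm=\infty$, and $v$ is bounded by \eqref{dv}. Finally, \eqref{theta} follows from $M-\eps<\eps$ and
\[
\|f\|_\theta\le\|f\|_{n/2}^{\frac n{2\theta}}\|f\|_\infty^{1-\frac n{2\theta}}
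\le\tau(t)^{-1+\frac n{2\theta}}e^{-\lambda t}N_t(f).\qedhere
\]
\end{proof}

\begin{remark}
In \cite[Theorem 1]{Cao}, estimate \eqref{theta} is stated for $\theta$ in certain compact subintervals of $(\frac n2,\infty)$. Here both endpoints are included. By \eqref{quad}, the factor $\eps$ in \eqref{theta} may be replaced by $4C_1\eps^2$.
\end{remark}

Uniform stabilization can be read off from \eqref{sup}. We also record how the constant depends on the data.

\begin{thm}\label{t2}
Let $n\ge2$ and $0<\lambda<\lambda_1$. There is $\hat\eps_0=\hat\eps_0(\Om,\lambda)\in(0,\eps_0]$ such that \eqref{small} with $0<\eps\le\hat\eps_0$ implies
\begin{equation}\label{conv}
\|u(t)-m\|_\infty\le\bar Ce^{-\lambda t},\qquad
\|v(t)-m\|_\infty\le\bar Ce^{-\min\{\lambda,1\}t}\qquad\text{for all }t>0,
\end{equation}
where $\bar C=C(\Om,\lambda)\,(\eps+\|u_0\|_\infty+\|v_0\|_\infty)$.
\end{thm}

\begin{proof}
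Integrating the equations over $\Om$ gives $\bar u(t)=m$ and $\bar v(t)-m=e^{-t}(\bar v_0-m)$. Also $\|v-\bar v\|_\infty\le C\|\nabla v\|_\infty$. Hence \eqref{sup} implies \eqref{conv} for $t\ge1$.

By Theorem \ref{t1}, $U=\sup_{t>0}\|u(t)\|_\infty$ is finite. From \eqref{du}, Lemma \ref{cons}, \eqref{sup} and \eqref{int},
\begin{equation}\label{e4}
U\le\|u_0\|_\infty+C\sup_{t>0}\int_0^tk(t-s)\,U\,\|\nabla v(s)\|_\infty\,ds\le\|u_0\|_\infty+C_2\eps U .
\end{equation}
With $\hat\eps_0=\min\{\eps_0,1/(2C_2)\}$ we get $U\le2\|u_0\|_\infty$, and then $\|v(t)\|_\infty\le\|v_0\|_\infty+2\|u_0\|_\infty$ by \eqref{dv}. This gives \eqref{conv} for $t\le1$.
\end{proof}

\begin{remark}
The statement of \cite[Theorem 2]{Cao} does not mention that $\bar C$ depends on the data. This dependence is unavoidable. Letting $t\to0$ in \eqref{conv} shows that $\bar C$ is at least $\|u_0-m\|_\infty$ and at least $\|v_0-m\|_\infty$, and \eqref{small} bounds neither quantity.
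\end{remark}

\section{The system with rotational sensitivity}\label{s4}

We return to a general matrix $S$. The case $n=2$ of the next theorem contains \cite[Theorem 3]{Cao}.

\begin{thm}\label{t3}
Let $n\ge2$ and let $S$ satisfy \eqref{S}. Then Theorems \ref{t1} and \ref{t2} hold for \eqref{sys}, with constants that depend also on $C_S$.
\end{thm}

No new global estimate is required. What remains is to prove Lemma \ref{loc} with the nonlinear boundary condition. We use a contraction, followed by the customary Schauder bootstrap; compare \cite{CL} and \cite{AKL} for related systems. In the next two proofs, constants may depend on $T$, $\sigma$ and $S$.

For $j=0,1,2$, let $\mathcal H^j$ be the union over $\alpha\in(0,1)$ of the parabolic H\"older spaces $C^{j+\alpha,(j+\alpha)/2}$. Let a function $f$ and a vector field $F$ be continuous on $\Ob\times[0,T]$ and vanish near $t=0$. The linear problem
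\begin{equation}\label{lin}
w_t=\nabla\cdot(\nabla w-F)+f,\qquad(\nabla w-F)\cdot\nu|_{\partial\Om}=0,\qquad w(0)=0
\end{equation}
has a unique weak solution in $C^0([0,T];L^2(\Om))\cap L^2((0,T);W^{1,2}(\Om))$, and
\begin{equation}\label{rep}
w(t)=\int_0^t\big(e^{(t-s)\Delta}f(s)+K_{t-s}F(s)\big)\,ds.
\end{equation}
Indeed, let $\varphi$ be a Neumann eigenfunction with $-\Delta\varphi=\mu\varphi$. By \eqref{lin} and \eqref{dual}, the scalar product of either side of \eqref{rep} with $\varphi$ solves
\begin{equation}\label{ode}
c'+\mu c=\intO(f\varphi+F\cdot\nabla\varphi),\qquad c(0)=0.
\end{equation}

\begin{lem}\label{reg}
For such $f$ and $F$, the following hold on $\Ob\times[0,T]$.
\begin{itemize}
\item[\rm(i)] $w\in\mathcal H^0$.
\item[\rm(ii)] If $F\in\mathcal H^0$, then $w\in\mathcal H^1$.
\item[\rm(iii)] If $F\in\mathcal H^1$ and $f\in\mathcal H^0$, then $w\in\mathcal H^2$ and \eqref{lin} holds classically.
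\end{itemize}
\end{lem}

\begin{proof}
(i) Let $L_r$ be $e^{r\Delta}$ or $K_r$, and let $\|g\|_\infty\le1$. By \eqref{id}, $L_r=e^{\frac r2\Delta}L_{r/2}$ and $\partial_rL_r=-K_{r/2}\nabla L_{r/2}$. So for $0<r\le T$, Lemmas \ref{heat} and \ref{cons} give
\[
\|L_rg\|_\infty\le Cr^{-\frac12},\qquad\|\nabla L_rg\|_\infty\le Cr^{-1},\qquad\|\partial_rL_rg\|_\infty\le Cr^{-\frac32}.
\]
Interpolating the first bound with each of the other two, we find
\[
|L_{r+h}g(x)-L_rg(y)|\le Cr^{-\frac34}\big(|x-y|^{\frac12}+h^{\frac14}\big)\qquad\text{for }0\le h\le T-r.
\]
Hence \eqref{rep} yields $|w(x,t+h)-w(y,t)|\le C(|x-y|^{1/2}+h^{1/4}+h^{1/2})$, the last term coming from the integral over $(t,t+h)$.

(ii) This is Lieberman's gradient estimate for bounded weak solutions of conormal problems \cite[Theorem 1.1]{L}, applied to the flux $\xi\mapsto\xi-F(x,t)$ and the bounded source $f$.

(iii) The Schauder theorem \cite[Theorem IV.5.3]{LSU} provides an $\mathcal H^2$ solution of the heat equation with source $f-\nabla\cdot F\in\mathcal H^0$, Neumann datum $F\cdot\nu\in\mathcal H^1$ and initial value zero. It equals $w$ by uniqueness. In both (ii) and (iii), the compatibility condition holds because the data vanish near $t=0$.
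\end{proof}

\begin{proof}[Proof of Lemma \ref{loc}]
Extend $S$ to a $C^2$ function on $\mathbb R^2\times\Ob$.

\emph{Existence.} Let $R\ge1+\|u_0\|_\infty+\|v_0\|_\infty+\|\nabla v_0\|_\sigma$, $a=\frac n{2\sigma}<\frac12$ and $T\le1$. Let $B$ be the closed ball of radius $R$ about zero in $X=C^0(\Ob\times[0,T])$. For $u\in B$, define $v$ by \eqref{dv} and put $F=uS(u,v,x)\nabla v$. Define $\tilde v$ and $\tilde F$ likewise for $\tilde u\in B$. By \eqref{h1} and \eqref{h2},
\[
\|v(t)\|_\infty\le R,\qquad\|\nabla v(t)\|_\infty\le CRt^{-a},\qquad
\|v(t)-\tilde v(t)\|_{W^{1,\infty}(\Om)}\le C\|u-\tilde u\|_X .
\]
Since $S$ is locally Lipschitz,
\[
\|F(t)\|_\infty\le C_Rt^{-a},\qquad\|F(t)-\tilde F(t)\|_\infty\le C_Rt^{-a}\|u-\tilde u\|_X .
\]
Now $\int_0^t(t-s)^{-1/2}s^{-a}ds\le Ct^{1/2-a}$. By Lemma \ref{cons}, the right-hand side of \eqref{du} is therefore a contraction of $B$ into itself for some $T=T(R)>0$.

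Restarting from $(u(T),v(T))$ and repeating, we extend the fixed point to a maximal interval $[0,\Tm)$. Formulas \eqref{du} and \eqref{dv} persist by \eqref{id}. Suppose that $\Tm<\infty$ and $u$ is bounded. Then \eqref{dv} and \eqref{h1} bound $v(t)$ in $W^{1,\infty}(\Om)$ for $t$ near $\Tm$. One value of $R$ serves for all these starting times, so the solution extends past $\Tm$, a contradiction.

\emph{Regularity.} Let $\zeta=\zeta(t)$ be smooth and vanish near $t=0$. Testing with eigenfunctions as in \eqref{ode} shows that $\zeta u$ solves \eqref{lin} with source $\zeta'u$ and field $\zeta F$, while $\zeta v$ solves it with source $\zeta'v+\zeta(u-v)$ and field $0$. As $\zeta$ is arbitrary, Lemma \ref{reg} gives, on all compact subcylinders of $\Ob\times(0,\Tm)$, first $u,v\in\mathcal H^0$ by (i), and then $v\in\mathcal H^2$ by (iii). So $\nabla v\in\mathcal H^1$ and $F\in\mathcal H^0$, whence $u\in\mathcal H^1$ by (ii). Since $S\in C^2$, we now have $F\in\mathcal H^1$, and $u\in\mathcal H^2$ by (iii). Thus \eqref{sys} holds classically.

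\emph{Nonnegativity.} Testing the first equation with $z=\min\{u,0\}$ gives
\[
\frac12\frac d{dt}\intO z^2=-\intO|\nabla z|^2+\intO z\,(S\nabla v)\cdot\nabla z
\le\frac14\|S\nabla v\|_\infty^2\intO z^2 .
\]
The coefficient is $O(t^{-2a})$ as $t\to0$, with $2a<1$, and $z(0)=0$. By Gronwall's lemma $u\ge0$, and then $v\ge0$ by \eqref{dv}. In particular, the extension of $S$ plays no role.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
In Section \ref{s3} the assumption $S=I$ was used only to estimate the flux in \eqref{e3} and \eqref{e4}. Since $|uS\nabla v|\le C_S|u||\nabla v|$, both estimates hold for the flux $uS\nabla v$ with an additional factor $C_S$. The rest of both proofs is unchanged.
\end{proof}

\end{document}
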